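\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dive}{\operatorname{div}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\begin{document}

\title{An elementary approach to spectral partitions with volume and inclusion constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Andrade, Moreira dos Santos, Santos and Tavares on spectral partitions of prescribed total measure in a bounded domain: optimal open partitions exist, their elements are connected, and the associated eigenfunctions are locally Lipschitz continuous. The Lipschitz bound comes from a maximum principle in two variables, with no blowup and no monotonicity formula of Alt--Caffarelli--Friedman type. Only textbook facts are used without proof.
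\end{abstract}

\maketitle

\section{Introduction}

This note is about an optimal partition problem for the first Dirichlet eigenvalue $\lambda_1$ of the Laplacian. Fix integers $N,k\geq2$, a bounded connected open set $\Omega\subset\R^N$ and a number $0<a<|\Omega|$. The problem is
\begin{equation}\label{P}
\inf\left\{\sum_{i=1}^k\lambda_1(\omega_i)\;\Big|\;\omega_1,\dots,\omega_k\subset\Omega\text{ open, nonempty, pairwise disjoint},\ \sum_{i=1}^k|\omega_i|=a\right\}.
\end{equation}
P.~Andrade, E.~Moreira dos Santos, M.~Santos and H.~Tavares \cite{ASST} proved that it has a solution, with locally Lipschitz eigenfunctions. Our purpose is to give a simpler proof of their theorem.

For a single phase, G.~Buttazzo and G.~Dal Maso \cite{BD} obtained a quasi-open solution, and T.~Brian\c con, M.~Hayouni and M.~Pierre \cite{BHP} obtained an open one by penalizing the constraint. For several phases and no volume constraint, existence and regularity are due to M.~Conti, S.~Terracini and G.~Verzini \cite{CTV1,CTV2} and to L.~Caffarelli and F.-H.~Lin \cite{CL}; see also \cite{TT}. D.~Bucur and B.~Velichkov \cite{BV} studied the variant in which the volume is part of the cost. The free boundary in \eqref{P} is described in \cite{MST}, where the Lipschitz estimate for a penalized problem follows the ideas of \cite{ASST}. In \cite{ASST}, as in the recent work \cite{SV} on a multiphase Bernoulli problem, the Lipschitz estimate rests on the monotonicity formulas of \cite{ACF,CJK}.

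These formulas have been avoided in other free boundary problems. D.~De Silva and O.~Savin \cite{DS} exploit the fact that certain two-phase free boundary conditions become no-jump conditions when the gradient is large. D.~Ara\'ujo, E.~Teixeira and J.~M.~Urbano \cite{ATU} use the Ishii--Lions method \cite{IL} in place of a monotonicity formula, for a two-phase problem ruled by the infinity Laplacian. These two works are the closest in spirit to our Section \ref{sec:lip}. More recently, D.~Pellegrino and E.~Teixeira \cite{PT} gave a direct Lipschitz estimate for a singularly perturbed two-phase equation, and G.~De Philippis, J.~Hirsch and M.~Nahon \cite{DHN} treated vectorial Bernoulli problems by an iteration over scales. To our knowledge, none of these methods has been applied to \eqref{P}.

\subsection{Statement of the result and structure of the paper}

Let $\mathcal P_a(\Omega)$ be the family of $k$-tuples of nonempty, pairwise disjoint open subsets of $\Omega$ with total measure at most $a$. The relaxed problem is
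\begin{equation}\label{Prel}
c_a=\inf_{(\omega_1,\dots,\omega_k)\in\mathcal P_a(\Omega)}\ \sum_{i=1}^k\lambda_1(\omega_i).
\end{equation}
Write $\Omega_v=\{x\in\Omega: v(x)\neq0\}$ for a scalar or vector function $v$. The weak formulation is
\begin{equation}\label{Pweak}
\tilde c_a=\inf_{u\in H_a}J(u),\qquad J(u)=\sum_{i=1}^k\int_\Omega|\nabla u_i|^2,
\end{equation}
where
\[
H_a=\Big\{u\in H^1_0(\Omega;\R^k)\;\Big|\;\int_\Omega u_i^2=1\text{ for all }i,\quad u_iu_j=0\text{ a.e. for }i\neq j,\quad\sum_{i=1}^k|\Omega_{u_i}|\leq a\Big\}.
\]
Eigenfunctions are normalized in $L^2$ and extended by zero. A Sobolev function is identified with its continuous representative whenever it has one.

\begin{Theorem}[{\cite[Theorem 1.2]{ASST}}]\label{thm:main}
The infimum in \eqref{Prel} is attained, and the following hold.
\begin{enumerate}[i)]
\item If $(\omega_1,\dots,\omega_k)$ solves \eqref{Prel}, then $\sum_i|\omega_i|=a$, every $\omega_i$ is connected, and every first eigenfunction of $\omega_i$ is locally Lipschitz continuous in $\Omega$. In particular, the solutions of \eqref{P} and \eqref{Prel} coincide.
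\item Problems \eqref{Prel} and \eqref{Pweak} are related as follows:
\begin{enumerate}[a)]
\item $c_a=\tilde c_a$;
\item for every minimizer $u$ of \eqref{Pweak}, the tuple $(\Omega_{u_1},\dots,\Omega_{u_k})$ belongs to $\mathcal P_a(\Omega)$ and solves \eqref{Prel};
\item first eigenfunctions of the elements of any solution of \eqref{Prel} form a minimizer of \eqref{Pweak}.
\end{enumerate}
\end{enumerate}
\end{Theorem}

Like \cite{ASST}, we study a nonnegative minimizer $u$ of \eqref{Pweak} through the functions $\hat u_i=u_i-\sum_{j\neq i}u_j$ and the deformations of \cite{CTV1,CTV2}. Each of the four main steps is then done differently.

\emph{Penalization} (Section \ref{sec:pre}). The truncation used in \cite{BHP,ASST} is applied directly to the competitor. This removes the auxiliary minimization problem, the coarea formula and the expansions of Rayleigh quotients.

\emph{Continuity} (Section \ref{sec:cont}). A single test function shows that $u_i$ is upper semicontinuous and $\hat u_i$ is lower semicontinuous. This replaces a blowup, a Liouville theorem and the regularity theory of \cite{CTV2}.

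\emph{Lipschitz continuity} (Section \ref{sec:lip}). Raising $\hat u_i$ to a barrier $\psi$ costs volume only on $\{u=0\}$. There $\nabla u=0$, so the energy gained is at least $|\nabla\psi|^2$ per unit of volume spent. (A related observation drives the iteration in \cite{DHN}.) Hence $\hat u_i$ is a viscosity supersolution where its gradient is large, in the sense of \cite{IS}. We conclude by the Ishii--Lions method, in the elementary form given by the reflection coupling of \cite{LR}. This replaces the Caffarelli--Jerison--Kenig formula, a second blowup and a case analysis on the number of phases meeting at a point.

\emph{Saturation of the constraint} (Section \ref{sec:end}). Here \cite{ASST} invokes the results of \cite{TT} on nodal sets. Only unique continuation is needed, and we prove it in full by the classical frequency computation of \cite{Alm,GL}, which was used for segregated states in \cite{CL,TT}.

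The standard facts that we use are listed in Appendix \ref{app}.

\section{Preliminaries and penalization of the weak formulation}\label{sec:pre}

Let $\mathcal H$ be the set of $v\in H^1_0(\Omega;\R^k)$ with $v_i\geq0$ and $v_iv_j=0$ a.e. for $i\neq j$. For $v\in\mathcal H$ we have
\[
|v|=\sum_i v_i,\qquad J(v)=\int_\Omega\big|\nabla|v|\big|^2,\qquad|\Omega_v|=\sum_i|\Omega_{v_i}|.
\]
If $u$ minimizes \eqref{Pweak}, so does $(|u_1|,\dots,|u_k|)\in\mathcal H$. We begin with the same routine reduction as \cite{ASST}.

\begin{Proposition}\label{prop:exist}
We have $\tilde c_a\leq c_a<\infty$, and $\tilde c_a$ is attained. If a minimizer $u\in\mathcal H$ is continuous in $\Omega$, then $\tilde c_a=c_a$, the tuple $(\Omega_{u_1},\dots,\Omega_{u_k})$ solves \eqref{Prel}, and $u_i$ is a first eigenfunction of $\Omega_{u_i}$.
\end{Proposition}

\begin{proof}
The family $\mathcal P_a(\Omega)$ contains a tuple of small balls. First eigenfunctions of any $(\omega_i)\in\mathcal P_a(\Omega)$ form an element of $H_a$ with energy $\sum_i\lambda_1(\omega_i)$. Hence $\tilde c_a\leq c_a<\infty$.

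A minimizing sequence for \eqref{Pweak} has a subsequence converging weakly in $H^1_0$, strongly in $L^2$ and a.e. The limit lies in $H_a$, the volume bound being preserved by Fatou's lemma. It is a minimizer because $J$ is weakly lower semicontinuous.

If a minimizer $u\in\mathcal H$ is continuous, then $(\Omega_{u_i})\in\mathcal P_a(\Omega)$, and $u_i\in H^1_0(\Omega_{u_i})$ by Lemma \ref{lem:H10}. Thus $\lambda_1(\Omega_{u_i})\leq\int_\Omega|\nabla u_i|^2$ for each $i$, and
\[
c_a\leq\sum_i\lambda_1(\Omega_{u_i})\leq J(u)=\tilde c_a\leq c_a .
\]
So all these inequalities are equalities.
\end{proof}

From here through Lemma \ref{lem:sat}, $u\in\mathcal H$ is an arbitrary minimizer of \eqref{Pweak}, and
\[
c:=\tilde c_a,\qquad\lambda_{u_i}:=\int_\Omega|\nabla u_i|^2\leq c,\qquad\hat u_i:=u_i-\sum_{j\neq i}u_j,\qquad\Lambda:=\frac{kc^2(\diam\Omega)^2}{a}.
\]

\begin{Proposition}\label{prop:pen}
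For every $v\in\mathcal H$,
\begin{equation}\label{eq:pen}
J(u)\leq J(v)+cE(v)+\Lambda\big(|\Omega_v|-a\big)^+,\qquad\text{where }E(v):=2\sum_i\int_\Omega u_i(u_i-v_i)^+.
\end{equation}
\end{Proposition}

\begin{proof}
\emph{Case 1: $|\Omega_v|\leq a$.} Since $J(u)=c$, we may assume $E(v)<1$. From $v_i^2\geq u_i^2-2u_i(u_i-v_i)$ we get $\int_\Omega v_i^2\geq1-E(v)$ for every $i$. Normalizing the components of $v$ gives an element of $H_a$, so $c\leq J(v)/(1-E(v))$. This is \eqref{eq:pen}.

\emph{Case 2: $|\Omega_v|>a$.} Let $t=\inf\{s>0:|\{|v|>s\}|\leq a\}$. Then $0<t<\infty$ and
\[
|\{|v|>t\}|\leq a\leq|\{|v|\geq t\}|.
\]
Put $w_i=(v_i-t)^+$ and $g=\min\{|v|,t\}$. Then $J(w)=J(v)-\int_\Omega|\nabla g|^2$ and
\[
E(w)\leq E(v)+2t\int_\Omega|u|\leq E(v)+2t\sqrt{ka}.
\]
Case 1 applies to $w$ and gives
\[
J(u)\leq J(v)+cE(v)+2ct\sqrt{ka}-\int_\Omega|\nabla g|^2.
\]
By Poincar\'e's inequality, $at\leq\int_\Omega g\leq\diam\Omega\int_\Omega|\nabla g|$. Moreover $\nabla g=0$ a.e. outside $T=\{0<|v|<t\}$, and $|T|\leq|\Omega_v|-a$. The proof is completed by
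\[
2ct\sqrt{ka}\leq2\sqrt\Lambda\int_T|\nabla g|\leq\int_\Omega|\nabla g|^2+\Lambda\big(|\Omega_v|-a\big).\qedhere
\]
\end{proof}

\section{Continuity of minimizers}\label{sec:cont}

We insert the two deformations of \cite{CTV1,CTV2} in \eqref{eq:pen}. It will be essential in Section \ref{sec:lip} that the last term of \eqref{eq:super} counts only points where $u$ vanishes.

\begin{Proposition}\label{prop:ineq}
For every $i$ and every nonnegative $\varphi\in H^1_0(\Omega)$,
\begin{align}
\int_\Omega\nabla u_i\cdot\nabla\varphi&\leq c\int_\Omega u_i\varphi,\label{eq:sub}\\
-2\int_\Omega\nabla\hat u_i\cdot\nabla\varphi&\leq\int_\Omega|\nabla\varphi|^2+2c\int_\Omega|u|\varphi+\Lambda\,|\{\varphi>0,\ u=0\}|.\label{eq:super}
\end{align}
\end{Proposition}

\begin{proof}
Let $v$ be obtained from $u$ by replacing $u_i$ with $(u_i-s\varphi)^+$, where $s>0$. Then $|\Omega_v|\leq a$, and \eqref{eq:pen} gives
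\[
\int_\Omega|\nabla u_i|^2\leq\int_\Omega|\nabla(u_i-s\varphi)|^2+2cs\int_\Omega u_i\varphi.
\]
Expanding, dividing by $s$ and letting $s\to0$, we obtain \eqref{eq:sub}.

Next take $v_i=(\hat u_i+\varphi)^+$ and $v_j=(u_j-\varphi)^+$ for $j\neq i$. Where $u_j>0$ for some $j\neq i$, we have $v_i=(\varphi-u_j)^+$, and all components other than $v_i,v_j$ vanish. Elsewhere, $v_i=u_i+\varphi$ and all other components vanish. Hence $v\in\mathcal H$ and $|v|=|\hat u_i+\varphi|$, so that
\[
J(v)=\int_\Omega|\nabla(\hat u_i+\varphi)|^2,\qquad J(u)=\int_\Omega|\nabla\hat u_i|^2.
\]
Also $E(v)\leq2\int_\Omega|u|\varphi$ and $|\Omega_v|\leq a+|\{\varphi>0,\ u=0\}|$. Thus \eqref{eq:pen} gives \eqref{eq:super}.
\end{proof}

Let $m_f(x,r)$ denote the average of $f$ over $B_r(x)$. It is a continuous function of $x$.

\begin{Proposition}\label{prop:cont}
The minimizer $u$ is continuous in $\Omega$, and
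\begin{equation}\label{eq:mean}
u_i(x)\leq e^{cr^2/4}\,m_{u_i}(x,r)\qquad\text{whenever }B_r(x)\Subset\Omega.
\end{equation}
\end{Proposition}

\begin{proof}
For $B_r(x)\Subset\Omega$, let $\varphi(y)=(r^2-|y-x|^2)^+/(2r)$. Then $0\leq\varphi\leq r/2$ and $|\nabla\varphi|\leq1$. For $f\in H^1(\Omega)$,
\[
\partial_rm_f(x,r)=\frac1{|B_1|}\int_{B_1}\nabla f(x+rz)\cdot z\,dz=-\frac1{|B_r|}\int_\Omega\nabla f\cdot\nabla\varphi.
\]
Therefore \eqref{eq:sub} and \eqref{eq:super} give
\begin{equation}\label{eq:der}
\partial_rm_{u_i}\geq-\frac{cr}2\,m_{u_i},\qquad\partial_rm_{\hat u_i}\leq\frac{1+\Lambda}2+\frac{cr}2\,m_{|u|}.
\end{equation}

By the first inequality, $e^{cr^2/4}m_{u_i}(x,r)$ is nondecreasing in $r$. We may thus choose the representative $u_i(x)=\lim_{r\to0}m_{u_i}(x,r)$, which is defined at every $x\in\Omega$ and satisfies \eqref{eq:mean}. Locally it is an infimum of continuous functions, so it is upper semicontinuous and locally bounded.

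By the second inequality, $m_{\hat u_i}(x,r)-Cr$ is then nonincreasing for small $r$, with $C$ locally independent of $x$. So $\hat u_i$ is locally a supremum of continuous functions, and is lower semicontinuous.

Suppose that $u_i(x)>0$. In the inequality
\[
m_{u_i}(x,r)\leq\frac{|\Omega_{u_i}\cap B_r(x)|}{|B_r|}\,\sup_{B_r(x)}u_i,
\]
both the average and the supremum tend to $u_i(x)$ as $r\to0$. Hence $\Omega_{u_i}$ has density one at $x$, which can happen for at most one index $i$. Consequently $u_iu_j=0$ everywhere for $i\neq j$, and $u_i=(\hat u_i)^+$ is lower semicontinuous as well.
\end{proof}

Proposition \ref{prop:exist} now applies. In particular, $u_i\in H^1_0(\Omega_{u_i})$ is smooth in the open set $\Omega_{u_i}$, and
\begin{equation}\label{eq:pde}
-\Delta u_i=\lambda_{u_i}u_i\quad\text{in }\Omega_{u_i}.
\end{equation}

\section{Lipschitz regularity of minimizers}\label{sec:lip}

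We first show that the volume term has no effect on steep test functions.

\begin{Lemma}\label{lem:visc}
Let $\psi$ be smooth near $y\in\Omega$, with $\psi\leq\hat u_i$ near $y$ and $\psi(y)=\hat u_i(y)$. If $|\nabla\psi(y)|^2>\Lambda$, then $\Delta\psi(y)\leq c|u(y)|$.
\end{Lemma}

\begin{proof}
Suppose not. After subtracting $|\cdot-y|^4$ from $\psi$, we find a ball $B\Subset\Omega$ centered at $y$ such that
\[
\psi<\hat u_i\ \text{ on }\partial B,\qquad|\nabla\psi|^2>\Lambda\ \text{ and }\ \Delta\psi>c|u|\ \text{ in }B.
\]
For small $\eps>0$, the function $\varphi=(\psi+\eps-\hat u_i)^+\chi_B\in H^1_0(\Omega)$ has compact support in $B$ and is positive near $y$. Almost everywhere on $\{\varphi>0\}$ we have $\nabla\hat u_i=\nabla\psi-\nabla\varphi$. Substituting this in \eqref{eq:super} and integrating by parts, we get
\[
\int_B|\nabla\varphi|^2+2\int_B\big(\Delta\psi-c|u|\big)\varphi\leq\Lambda\,|\{\varphi>0,\ u=0\}|.
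\]
Almost everywhere on the last set, $\nabla\hat u_i=0$ and so $|\nabla\varphi|^2=|\nabla\psi|^2>\Lambda$. The right-hand side is therefore at most $\int_B|\nabla\varphi|^2$. This is impossible, because the second integral is positive.
\end{proof}

\begin{Proposition}\label{prop:lip}
The minimizer $u$ is locally Lipschitz continuous in $\Omega$.
\end{Proposition}

\begin{proof}
Let $B_R(x_0)\Subset\Omega$ with $R\leq1/8$, and let $M>0$ be a bound for $|u|$ on this ball. Translate so that $x_0=0$. Set $K=2M/R^2$ and choose $L$ such that
\begin{equation}\label{eq:L}
L/2-2KR>\sqrt\Lambda,\qquad 8L-4NK>2cM.
\end{equation}
For $x,y\in\overline B_R$, define
\[
d(x,y)=\sum_j|u_j(x)-u_j(y)|,\qquad P(x,y)=L\big(|x-y|-|x-y|^2\big)+K\big(|x|^2+|y|^2\big).
\]
We claim that $d\leq P$. Taking $y=x_0$ then gives $d(x,x_0)\leq(L+KR)|x-x_0|$ in $B_R(x_0)$. This proves the proposition, since the same $R,M,K,L$ serve for all $x_0$ in a given compact subset of $\Omega$.

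Suppose that $d-P$ has a maximum $\mu>0$, attained at $(\bar x,\bar y)$. Then $\bar x\neq\bar y$, and both points lie in the open ball because $d\leq2M=KR^2$. By symmetry we may assume $|u(\bar x)|\geq|u(\bar y)|$. As $d(\bar x,\bar y)>0$, there is an index $i$ with $u_i(\bar x)=|u(\bar x)|>0$. Then $u_i(\bar x)\geq u_i(\bar y)$ and $u_j(\bar x)=0$ for $j\neq i$, so $d(\bar x,\bar y)=u_i(\bar x)-\hat u_i(\bar y)$. Since $u_i=\hat u_i$ near $\bar x$, for $(x,y)$ near $(\bar x,\bar y)$ we have
\begin{equation}\label{eq:touch}
u_i(x)-\hat u_i(y)\leq d(x,y)\leq P(x,y)+\mu,\qquad\text{with equalities at }(\bar x,\bar y).
\end{equation}

Let $\sigma$ be the reflection in the hyperplane bisecting the segment $[\bar x,\bar y]$, so that $\sigma\bar y=\bar x$. The function
\[
\psi(y)=u_i(\sigma y)-P(\sigma y,y)-\mu
\]
is smooth near $\bar y$, and by \eqref{eq:touch} it touches $\hat u_i$ from below at $\bar y$. Again by \eqref{eq:touch}, $\bar x$ is a critical point of $u_i-P(\cdot,\bar y)$. The chain rule then gives $\nabla\psi(\bar y)=-\nabla_yP(\bar x,\bar y)$. Since $|\bar x-\bar y|\leq1/4$,
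\[
|\nabla\psi(\bar y)|\geq L\big(1-2|\bar x-\bar y|\big)-2KR>\sqrt\Lambda .
\]
Near $\bar y$, the function $|\sigma y-y|$ is twice the distance to the hyperplane, so it is affine with slope $2$. As $\sigma$ is an isometry, the Laplacian of $y\mapsto P(\sigma y,y)$ equals $-8L+4NK$. By \eqref{eq:pde} and \eqref{eq:L},
\[
\Delta\psi(\bar y)=-\lambda_{u_i}u_i(\bar x)+8L-4NK>cM\geq c|u(\bar y)|.
\]
This contradicts Lemma \ref{lem:visc}.
\end{proof}

\section{Conclusion of the proof of the main result}\label{sec:end}

\begin{Lemma}\label{lem:sat}
We have $|\Omega_u|=a$.
\end{Lemma}

\begin{proof}
Suppose that $|\Omega_u|<a$. Let $Z$ be the set of points of $\Omega$ at which $\Omega_u$ has density zero. It is nonempty because $|\Omega_u|<|\Omega|$. We prove the following.

\smallbreak
\noindent\textbf{Claim.} If $x_0\in Z$, $B_\rho(x_0)\Subset\Omega$ and $c\rho^2\leq1$, then $u=0$ in $B_\rho(x_0)$.
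\smallbreak

Since $\rho$ can be chosen locally independent of $x_0$, the claim shows that $Z$ is open and closed in $\Omega$. By connectedness $Z=\Omega$, so $u=0$, a contradiction. To prove the claim, let $x_0=0$.

\smallbreak
\noindent\emph{Step 1 (Vanishing of infinite order).} Let $S(r)=\sup_{B_r}|u|$. Summing \eqref{eq:mean} over $i$, we get for $2r\leq\rho$
\[
S(r)\leq2\,\frac{|\Omega_u\cap B_{2r}|}{|B_r|}\,S(2r).
\]
The factor in front of $S(2r)$ tends to zero with $r$. By iteration, $S(r)=O(r^p)$ as $r\to0$, for every $p$.

\smallbreak
\noindent\emph{Step 2 (Two identities).} Put $F=\sum_i\lambda_{u_i}u_i^2\leq c|u|^2$ and $G=|\nabla u|^2-F$. Testing \eqref{eq:pde} with $\eta u_i$, where $\eta$ is Lipschitz with compact support in $\Omega$, and summing over $i$ gives
\begin{equation}\label{eq:outer}
\int_\Omega G\eta=-\frac12\int_\Omega\nabla|u|^2\cdot\nabla\eta.
\end{equation}
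Next let $\xi\in C_c^\infty(\Omega;\R^N)$ and $\Phi_t=\mathrm{id}+t\xi$. Because $|\Omega_u|<a$, normalizing the components of $u\circ\Phi_t^{-1}$ gives an element of $H_a$ for small $|t|$. Its energy
\[
\sum_i\frac{\int_\Omega|(D\Phi_t)^{-\top}\nabla u_i|^2\det D\Phi_t}{\int_\Omega u_i^2\det D\Phi_t}
\]
therefore has zero derivative at $t=0$, that is,
\begin{equation}\label{eq:inner}
\int_\Omega G\dive\xi=2\sum_i\int_\Omega\nabla u_i\cdot D\xi\,\nabla u_i.
\end{equation}
Take $\xi=\eta x$, and let $\eta$ tend to $\chi_{B_r}$ through smooth radial cutoffs in \eqref{eq:outer} and \eqref{eq:inner}. For a.e. $r<\rho$ we obtain
\begin{equation}\label{eq:radial}
\int_{B_r}G=\int_{\partial B_r}u\cdot\partial_ru,\qquad r\int_{\partial B_r}G-(N-2)\int_{B_r}G=2r\int_{\partial B_r}|\partial_ru|^2-2\int_{B_r}F.
\end{equation}

\smallbreak
\noindent\emph{Step 3 (The frequency).} By Proposition \ref{prop:lip}, the functions
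\[
h(r)=r^{1-N}\int_{\partial B_r}|u|^2,\qquad I(r)=r^{2-N}\int_{B_r}G
\]
are locally Lipschitz in $(0,\rho]$. For $\eta=(r^2-|x|^2)^+$ we have $G\eta\geq-cr^2|u|^2\geq-|u|^2$. So \eqref{eq:outer} and the divergence theorem give $-\int_{B_r}|u|^2\leq r^Nh(r)-N\int_{B_r}|u|^2$. As $N\geq2$,
\begin{equation}\label{eq:ball}
\int_{B_r}|u|^2\leq r^Nh(r)\qquad\text{for }0<r\leq\rho.
\end{equation}

Suppose that $h(\rho)>0$, and let $(r_0,\rho]$ be the largest interval of this form on which $h>0$. By \eqref{eq:radial}, the Cauchy--Schwarz inequality and \eqref{eq:ball}, a.e. on this interval
\[
h'=\frac{2I}r,\qquad I'=2r^{2-N}\int_{\partial B_r}|\partial_ru|^2-2r^{1-N}\int_{B_r}F\geq\frac{2I^2}{rh}-2crh.
\]
Hence $(I/h)'\geq-2cr$, and so $rh'/h=2I/h\leq\beta:=2I(\rho)/h(\rho)+2$. Integrating, $h(r)\geq h(\rho)(r/\rho)^\beta$ on $(r_0,\rho]$. This forces $r_0=0$ and then contradicts Step 1. Thus $h(\rho)=0$, and the claim follows from \eqref{eq:ball}.
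\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:exist}, problem \eqref{Pweak} has a minimizer. Let $u$ be any minimizer, with no sign condition. The preceding results apply to $(|u_1|,\dots,|u_k|)$. Since $|\nabla u_i|=\big|\nabla|u_i|\big|$ a.e., Proposition \ref{prop:lip} shows that each $u_i$ is locally Lipschitz. By Proposition \ref{prop:exist}, $c_a=\tilde c_a$ and the sets $\Omega_{u_i}=\Omega_{|u_i|}$ solve \eqref{Prel}. This proves existence, a) and b).

Now let $(\omega_1,\dots,\omega_k)$ be any solution of \eqref{Prel}, and let $u_i$ be a first eigenfunction of $\omega_i$. Then $u\in H_a$ and $J(u)=c_a=\tilde c_a$, which is c). Hence each $u_i$ is locally Lipschitz, and Lemma \ref{lem:sat} gives
\[
a=\sum_i|\Omega_{u_i}|\leq\sum_i|\omega_i|\leq a.
\]
So every solution of \eqref{Prel} is admissible for the more restrictive problem \eqref{P}, and the two problems have the same value and the same solutions.

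Finally, suppose that some $\omega_i$ is the union of two disjoint nonempty open sets. One of them has first eigenvalue $\lambda_1(\omega_i)$. Discarding the other yields a solution of \eqref{Prel} with total measure less than $a$, which we have just excluded.
\end{proof}

\appendix
\section{Auxiliary results}\label{app}

Besides the theorems of Rellich and of Lebesgue (on differentiation), we used the following standard facts; see \cite[Chapters 7 and 8]{GT} for background.
\begin{itemize}
\item The maps $f\mapsto(f-t)^+$, for $t\geq0$, are continuous from $H^1_0(\Omega)$ to itself, and $\nabla(f-t)^+=\chi_{\{f>t\}}\nabla f$. The gradient of a Sobolev function vanishes a.e. on each level set. A Sobolev function with locally bounded gradient is locally Lipschitz.
\item For $g\in H^1_0(\Omega)$ we have $\int_\Omega|g|\leq\diam\Omega\int_\Omega|\nabla g|$, by integration along parallel lines.
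\item On a nonempty bounded open set $\omega$, the Rayleigh quotient attains its minimum $\lambda_1(\omega)$ over $H^1_0(\omega)\setminus\{0\}$. Each minimizer $f$ is smooth in $\omega$ and solves $-\Delta f=\lambda_1(\omega)f$ there.
\end{itemize}

\begin{Lemma}\label{lem:H10}
If $f\in H^1_0(\Omega)\cap C(\Omega)$ is nonnegative, then $f\in H^1_0(\Omega_f)$.
\end{Lemma}

\begin{proof}
Let $\phi_n\in C_c^\infty(\Omega)$ converge to $f$ in $H^1$, and let $\eps>0$. The function $\min\{\phi_n^+,(f-\eps)^+\}$ vanishes outside $\operatorname{supp}\phi_n\cap\{f\geq\eps\}$, a compact subset of $\Omega_f$. So it belongs to $H^1_0(\Omega_f)$. Let $n\to\infty$ and then $\eps\to0$.
\end{proof}

\end{document}
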